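# The range of a diffusion and two one-sided stopping problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peskir (2014) reduced the quickest detection of a hidden target to optimal stopping of the range of a diffusion. He showed that one should stop between two surfaces, which are extremal solutions of first-order differential equations. We give a short proof of this theorem under weaker hypotheses. The surfaces come from a monotone scalar equation with no singularity at the diagonal. Optimality follows from two one-sided problems, one for the minimum and one for the maximum. Adding their bounds shows that waiting after the proposed time gains nothing, and alternating their rules shows that waiting until that time loses nothing. We also prove the explicit formulae for the value function.

## 1. Introduction

Suppose that a particle $Z$ diffuses along a line on which a target has been hidden at an independent random level $\ell$. Nothing visible happens at the time $\tau_\ell$ when the target is met. An observer must nevertheless announce the meeting at a stopping time $\tau$, and wishes to minimise

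$$\mathsf P(\tau<\tau_\ell)+\gamma\,\mathsf E(\tau-\tau_\ell)^+ \tag{1.1}$$

for a given $\gamma>0$. Peskir [11] showed that this is a special case of maximising

$$\mathsf E\Big[S_\tau-I_\tau-\int_0^\tau c(I_t,X_t,S_t)\,dt\Big], \tag{1.2}$$

where $I$ and $S$ are the running minimum and maximum of a diffusion $X$. His main theorem states that it is optimal to stop as soon as $f_*(I,S)\le X\le g_*(I,S)$, where $f_*$ and $g_*$ are the minimal and maximal solutions of two nonlinear equations.

Problems involving only the maximum were solved in special cases in [3] and [4], and in general by the maximality principle [10]; see also [9], and [12] for the limits of that principle. Dubins, Gilat and Meilijson [2] solved (1.2) for Brownian motion with constant cost, by verifying an explicit value function. The only proof of the general theorem known to us is the one in [11]. It sets up a three-dimensional free-boundary problem and applies a change-of-variable formula with local time on surfaces. It then uses two auxiliary families of solutions that hit the diagonals, together with the general theory of optimal stopping.

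The proof below needs none of these tools. It rests on three observations.

* Written for the value on the diagonal instead of the boundary, the equation for $f_*$ is monotone. One comparison inequality then gives existence, minimality and regularity.
* When $f_*\le g_*$, the one-sided problem for the minimum pays only for time spent below $f_*$, and the one for the maximum only for time spent above $g_*$. Their bounds can therefore be added.
* Waiting until $X\ge f_*$ or $X=S$ never lowers the expected payoff, and neither does the mirror rule. Alternating the two leads into the stopping set. Thus optimality requires no knowledge of the value where $f_*>g_*$.

Several ingredients are borrowed. The one-sided value function and its Itô expansion come from [10] and go back to the Azéma–Yor martingales [1]. For Brownian motion with constant cost, our equation for the diagonal value is that of Meilijson [7], whose link with [10] is explained in [9]. A sum of two one-sided martingales already appears in [2]. Improving a rule by postponing it is the idea of forward algorithms such as [5]. The formulae for the value are those of [11], and we derive them by the envelope argument of [8]. No result of these papers is assumed.

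Two conventions are needed for the theorem to hold in its stated generality: the optimal time may be infinite, and a surface may reach the end of the state space. Section 4 shows that both occur under the hypotheses of [11].

## 2. Detection of a hidden target

We recall the reduction from [11]. Let $\ell$ have a strictly increasing $C^2$ distribution function $F$, put $X=2F(Z)-1$, and let $R=S-I$ be the range of $X$. The target has been met by time $t$ exactly when it lies in the interval visited by $Z$. Given the path of $Z$, this has probability $R_t/2$. Writing $(\tau-\tau_\ell)^+=\int_0^\tau 1(\tau_\ell\le t)\,dt$, we find that (1.1) equals

$$1-\tfrac12\,\mathsf E\Big[R_\tau-\gamma\int_0^\tau R_t\,dt\Big].$$

This is problem (1.2) with $c(i,x,s)=\gamma(s-i)$.

From now on $X$ is any diffusion with state space $(-1,1)$ solving

$$dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dB_t,$$

with $\mu$ and $\sigma>0$ continuous. Its generator is $\mathbb L_X=\mu\partial_x+\frac12\sigma^2\partial_x^2$. Its scale function $L$ and speed measure $m(dy)=m'(y)\,dy$ are given by

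$$L(x)=\int_0^x\exp\Big(-\int_0^y\frac{2\mu}{\sigma^2}(z)\,dz\Big)dy,\qquad m'=\frac{2}{\sigma^2L'}.$$

Put $H(x)=\int_0^x[L(x)-L(y)]\,m(dy)$, so that $\mathbb L_XL=0$ and $\mathbb L_XH=1$. Let $\rho_a$ be the hitting time of $a$, and let $\rho_{a,b}=\rho_a\wedge\rho_b$.

Besides Itô's formula and optional sampling, we use the following standard facts [6, Section 5.5]. The process $X$ is strong Markov and immediately visits both sides of its starting point. On $[a,b]\subset(-1,1)$, the functions $\mathsf P_x(\rho_a<\rho_b)$ and $\mathsf E_x\rho_{a,b}$ are finite and solve $\mathbb L_Xh=0$ and $\mathbb L_Xh=-1$, respectively, with the obvious boundary values.

## 3. Stopping the range process

For $i\le x\le s$ in $(-1,1)$, start $X$ at $x$ and put

$$I_t=i\wedge\min_{r\le t}X_r,\qquad S_t=s\vee\max_{r\le t}X_r,\qquad R_t=S_t-I_t.$$

The problem is

$$V(i,x,s)=\sup_\tau J(\tau),\qquad J(\tau)=\mathsf E_{i,x,s}\Big[R_\tau-\int_0^\tau c(I_t,X_t,S_t)\,dt\Big]. \tag{3.1}$$

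We allow $\tau=\infty$, with $R_\infty=\lim_t R_t\le2$. By monotone convergence, $J(\tau_n)\to J(\tau)$ whenever $\tau_n\uparrow\tau$. In particular, bounded stopping times give the same supremum.

We assume that $c$ is continuous, decreasing in $i$ and increasing in $s$ (both in the weak sense). For $i<s$ we assume that $c>0$ and that $\partial_ic$ and $\partial_sc$ are continuous. The Lipschitz conditions of [11], and its condition (iii) on the derivatives of $c$, are not needed.

The equations for the surfaces are

$$\frac{\partial f}{\partial i}=\frac{1-\int_i^f\partial_ic(i,y,s)\,[L(y)-L(i)]\,m(dy)}{c(i,f,s)\,[L(f)-L(i)]\,m'(f)}, \tag{3.2}$$

$$\frac{\partial g}{\partial s}=\frac{1+\int_g^s\partial_sc(i,y,s)\,[L(s)-L(y)]\,m(dy)}{c(i,g,s)\,[L(s)-L(g)]\,m'(g)}. \tag{3.3}$$

They may involve $c(i,x,s)$ for $x\notin[i,s]$. If $c$ is given there with the properties above, we use those values. Otherwise we extend it by $c(i\wedge x,x,s\vee x)$. This preserves continuity, positivity and monotonicity. It also keeps $\partial_ic$ continuous for $x\ge i$ and $\partial_sc$ continuous for $x\le s$, which is all we use.

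**Theorem 1** (cf. [11, Theorem 1]).

**(a)** *There is a continuous function $f_*$ on $\{i<s\}$, with $i<f_*\le1$, that solves (3.2) wherever $f_*<1$. It is minimal: $f_*(\cdot,s)\le f$ for every solution $f$ on an interval $(-1,a)$ with $i<f<1$. It is increasing in $i$, strictly where $f_*<1$, and decreasing in $s$, and $f_*(-1+,s)=-1$.*

*Symmetrically, (3.3) has a continuous maximal solution $g_*$ with $-1\le g_*<s$. It is increasing in $s$, strictly where $g_*>-1$, and decreasing in $i$, and $g_*(i,1-)=1$.*

**(b)** *Let $D=\{(i,x,s): i<s,\ f_*(i,s)\le x\le g_*(i,s)\}$. The stopping time*

$$\tau_*=\inf\{t\ge0:(I_t,X_t,S_t)\in D\}$$

*is optimal in (3.1), and every optimal stopping time is almost surely at least $\tau_*$.*

**(c)** *We have $V=s-i$ on $D$, and*

$$V=s-i+\int_x^{f_*}c(i,y,s)[L(y)-L(x)]\,m(dy)\quad\text{if }x<f_*\le g_*, \tag{3.4}$$

$$V=s-i+\int_{g_*}^xc(i,y,s)[L(x)-L(y)]\,m(dy)\quad\text{if }f_*\le g_*<x. \tag{3.5}$$

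**(d)** *Let $c=c_2(s)-c_1(i)$ with $c_1,c_2$ increasing and $C^1$, and let $f_*(i,s)>g_*(i,s)$. Denote by $i(s)<i$ and $s(i)>s$ the roots of $f_*(\cdot,s)=g_*(\cdot,s)$ and $f_*(i,\cdot)=g_*(i,\cdot)$. They exist if $g_*(i,s)>-1$ and $f_*(i,s)<1$. Whenever they exist,*

$$\begin{aligned}V={}&s-i(s)+[c_2(s)-c_1(i(s))]\int_0^{f_*(i(s),s)}[L(y)-L(x)]\,m(dy)\\&+[c_2(s)-c_1(i)]H(x)+\int_{i(s)}^i\big([L(x)-L(u)]\kappa_1(u)+c_1'(u)H(u)\big)\,du,\end{aligned}\tag{3.6}$$

$$\begin{aligned}V={}&s(i)-i+[c_2(s(i))-c_1(i)]\int_0^{g_*(i,s(i))}[L(y)-L(x)]\,m(dy)\\&+[c_2(s)-c_1(i)]H(x)+\int_s^{s(i)}\big([L(v)-L(x)]\kappa_2(v)+c_2'(v)H(v)\big)\,dv.\end{aligned}\tag{3.7}$$

*Here, with $r=s(u)$ and $z=g_*(u,r)$,*

$$\begin{aligned}\kappa_1(u)=\frac{-1}{L(r)-L(u)}\Big\{&1+\frac{\partial_ig_*}{\partial_sg_*}(u,r)\Big[1+c_2'(r)\int_z^r[L(r)-L(y)]\,m(dy)\Big]\\&+c_1'(u)\Big[H(u)-\int_0^z[L(r)-L(y)]\,m(dy)\Big]\Big\},\end{aligned}$$

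*and, with $j=i(v)$ and $z=f_*(j,v)$,*

$$\begin{aligned}\kappa_2(v)=\frac{-1}{L(v)-L(j)}\Big\{&1+\frac{\partial_sf_*}{\partial_if_*}(j,v)\Big[1+c_1'(j)\int_j^z[L(y)-L(j)]\,m(dy)\Big]\\&+c_2'(v)\Big[H(v)+\int_0^z[L(y)-L(j)]\,m(dy)\Big]\Big\}.\end{aligned}$$

**Proof.** Replacing $X$ by $-X$ and $c(i,x,s)$ by $c(-s,-x,-i)$ interchanges the two sides of the problem. Each statement about $f_*$ therefore has a mirror statement about $g_*$, and we prove only one of the two.

**(1) *A monotone equation.*** Put

$$Q(i,z,s)=\int_i^zc(i,y,s)\,m(dy),\qquad W(i,z,s)=\int_i^zc(i,y,s)[L(y)-L(i)]\,m(dy).$$

By the chain rule, a differentiable function $f>i$ solves (3.2) if and only if

$$\frac{d}{di}W(i,f(i),s)=1-L'(i)\,Q(i,f(i),s). \tag{3.8}$$

We take $w=W(i,f(i),s)$ as the unknown. Fix a ceiling $b<1$. For $i<s\wedge b$ and $w\ge0$ define

$$\Lambda(i,w,s)=\inf_{i<z\le b}\frac{w+\int_i^zc(i,y,s)[L(z)-L(y)]\,m(dy)}{L(z)-L(i)},$$

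and let $\Lambda=0$ for $w<0$. Clearly $\Lambda$ is nonnegative and increasing in both $w$ and $s$.

The ratio equals $Q+(w-W)/[L(z)-L(i)]$, and its derivative in $z$ has the sign of $W-w$. Let $\zeta=\zeta(i,w,s)\in[i,b]$ be the root of $W(i,\zeta,s)=w\wedge W(i,b,s)$. It follows that

$$\Lambda(i,w,s)=Q(i,\zeta,s)+\frac{(w-W(i,b,s))^+}{L(b)-L(i)}.$$

Thus $\zeta$ and $\Lambda$ are continuous, and $\Lambda(i,0,s)=0$. Below the ceiling, (3.8) becomes

$$w'(i)=1-L'(i)\,\Lambda(i,w(i),s). \tag{3.9}$$

Let $w_1,w_2$ solve (3.9) on $[a,i]$ with parameters $s_1,s_2$. Where $w_1>w_2$, monotonicity gives $\Lambda(j,w_2,s_2)\le\Lambda(j,w_1,s_2)$. Hence

$$(w_1-w_2)^+(i)\le(w_1-w_2)^+(a)+\int_a^i\big[\Lambda(j,w_1(j),s_2)-\Lambda(j,w_1(j),s_1)\big]^+L'(j)\,dj. \tag{3.10}$$

Peano's theorem gives a solution $w_a$ with $w_a(a)=0$. It satisfies $0\le w_a(i)\le i-a$, so it exists up to $s\wedge b$. By (3.10), $|w_a-w_{a'}|\le1+a$ for $a'<a$. As $a\downarrow-1$, these solutions therefore converge to a solution $w(\cdot,s)$ with

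$$0<w(i,s)\le1+i.$$

The first inequality is strict because $w\ge0$ and $w'=1$ at any zero.

Now take $w_1=w(\cdot,s_1)$ in (3.10). For a nonnegative $w_2$, the first term on the right is at most $1+a$. Letting $a\downarrow-1$ shows that $w$ is the smallest nonnegative solution on any interval starting at $-1$, and that it decreases in $s$. The same argument shows that it is the only solution there lying between $0$ and $1+i$. Finally, (3.10) gives $|w(i,s')-w(i,s)|\le1+a+o(1)$ as $s'\to s$, locally uniformly in $i>a$. So $w$ is jointly continuous.

**(2) *The extremal surfaces.*** Put $f^b(i,s)=\zeta(i,w(i,s),s)\in(i,b]$. This function is continuous. It decreases in $s$, because $w$ decreases and $W$ increases in $s$. For fixed $z$, the positive quantity $W(i,z,s)$ grows as $i\downarrow-1$, while $w\to0$. Hence $f^b(-1+,s)=-1$.

Where $f^b<b$, the implicit function theorem and (3.8) show that $f^b$ solves (3.2). Its derivative there is positive, since $\partial_ic\le0$. It therefore increases strictly until it reaches $b$, if it ever does, and then stays at $b$.

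Until that point $w$ also solves (3.9) for any higher ceiling $b'$. By uniqueness, $f^b=f^{b'}\wedge b$. Thus $f_*=\lim_{b\uparrow1}f^b$ satisfies $f_*\wedge b=f^b$ and inherits the properties just proved.

Let $f$ be another solution as in (a). Fix $i$ and choose $b>f(i)$. Since $f$ increases, $W(\cdot,f,s)$ solves (3.9) on $(-1,i]$. It dominates $w$, and so $f_*(i,s)\le f(i)$. This proves (a).

**(3) *The one-sided problems.*** From now on write

$$f=f_*\wedge s,\qquad g=g_*\vee i.$$

If $f\le g$, then $i<f\le g<s$ and neither truncation is active. Hence $D=\{i<s,\ f\le x\le g\}$. Define

$$U^-=\int_x^{x\vee f(i,s)}c(i,y,s)[L(y)-L(x)]\,m(dy),\qquad U^+=\int_{x\wedge g(i,s)}^xc(i,y,s)[L(x)-L(y)]\,m(dy).$$

Taking $b=s$ above gives, for $x\ge i$,

$$0\le U^-(i,x,s)\le W(i,f(i,s),s)\le1+i. \tag{3.11}$$

Fix a starting point with $i<s$, and keep $s$ frozen. Let $U(j,x,z)$ be the integral defining $U^-(j,x,s)$, with $z$ in place of $f(j,s)$. It is $C^1$, and $\partial_xU$ is locally Lipschitz in $x$. With the second derivative taken from the right, $\mathbb L_XU=c(j,x,s)1(x<z)$. Itô's formula holds for $U(I_t,X_t,f(I_t,s))$: apply it to $\varepsilon^{-1}\int_x^{x+\varepsilon}U(j,y,z)\,dy$ and let $\varepsilon\downarrow0$. The first derivatives converge locally uniformly, and the second derivative in $x$ converges pointwise and locally boundedly.

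The process $I$ moves only when $X=I$. The terms arising from $I$ and $f(I,s)$ therefore add up to $k(I)\,dI$, where

$$k(j)=\int_j^f\partial_ic(j,y,s)[L(y)-L(j)]\,m(dy)+c(j,f,s)[L(f)-L(j)]\,m'(f)\,\partial_if$$

and $f=f(j,s)$. By (3.2), $k=1$ where $f<s$. On the interval where $f=s$ we have $\partial_if=0$, so $k\le0$. Consequently

$$U^-(I_t,X_t,s)+i-I_t=U^-(i,x,s)+\int_0^tc(I_r,X_r,s)1\big(X_r<f(I_r,s)\big)\,dr+K_t+M_t. \tag{3.12}$$

Here $M$ is a continuous local martingale. The process $K=\int(k(I)-1)\,dI$ is increasing, and it vanishes if $f(i,s)<s$.

By (3.11), the left side of (3.12) lies in $[0,2]$. Localisation shows that the two increasing terms on the right have integrable limits. Thus $\sup_t|M_t|$ is integrable, and we may take expectations at any stopping time, finite or not. We draw two conclusions.

First, if $f(i,s)<s$, then every stopping time $\tau$ satisfies

$$\mathsf E(i-I_\tau)\le U^-(i,x,s)+\mathsf E\int_0^\tau c(I_t,X_t,s)1\big(X_t<f(i,s)\big)\,dt. \tag{3.13}$$

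Second, consider

$$\alpha=\inf\{t\ge0:X_t\ge f(I_t,S_t)\},\qquad\beta=\inf\{t\ge0:X_t\le g(I_t,S_t)\}.$$

Since $f\le s$, we have $S=s$ up to time $\alpha$. If $\alpha<\infty$, then $U^-$ vanishes at time $\alpha$. If $\alpha=\infty$, then $X$ stays below $s$ but leaves every compact interval. In that case $I_t\downarrow-1$, and $U^-\to0$ by (3.11). So (3.12) and its mirror image give, at every point with $i<s$,

$$J(\alpha)\ge s-i+U^-\ge s-i,\qquad J(\beta)\ge s-i+U^+\ge s-i. \tag{3.14}$$

**(4) *Splitting the cost.*** Suppose that $f(i,s)\le g(i,s)$. The events $\{X_t<f(i,s)\}$ and $\{X_t>g(i,s)\}$ are disjoint, so the monotonicity of $c$ yields

$$c(I_t,X_t,s)1\big(X_t<f(i,s)\big)+c(i,X_t,S_t)1\big(X_t>g(i,s)\big)\le c(I_t,X_t,S_t).$$

Adding (3.13) to its mirror image gives $J(\tau)\le s-i+U^-+U^+$ for all $\tau$. At most one of $U^-$ and $U^+$ is nonzero, so by (3.14) the bound is attained. This proves (c).

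The set $D$ is closed in the state space. By continuity, only points $(x,x,x)$ need checking. Fix $s'>x$. Since $f_*(x,s')>x$, we have $f_*(i,s)\ge f_*(i,s')>s$ for $(i,s)$ near $(x,x)$, and such points are outside $D$.

The process thus lies in $D$ at time $\tau_*$, if that time is finite. The bound just proved holds in any filtration for which $B$ is a Brownian motion, so we may apply it conditionally at time $\tau_*$. For every starting point, this gives

$$J(\tau)\le J(\tau_*)\quad\text{whenever }\tau\ge\tau_*. \tag{3.15}$$

**(5) *Alternating the two rules.*** Let $\tau_0$ be any stopping time with $I_{\tau_0}<S_{\tau_0}$. Starting from $\tau_0$, apply the rules $\alpha,\beta,\alpha,\beta,\dots$ in turn. This produces stopping times $\tau_0\le\tau_1\le\cdots$ with a limit $\tau_\infty$. By (3.14) and the strong Markov property, $J(\tau_n)$ increases with $n$.

We have $X\ge f(I,S)$ at the finite times $\tau_1,\tau_3,\dots$, and $X\le g(I,S)$ at the finite times $\tau_2,\tau_4,\dots$. If $\tau_\infty<\infty$, both inequalities hold at $\tau_\infty$ by continuity, so the process is then in $D$. In all cases $\tau_\infty\ge\tau_*$, and (3.15) gives

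$$J(\tau_0)\le J(\tau_\infty)\le J(\tau_*).$$

This proves optimality when $i<s$. When $i=s=x$, replace an arbitrary $\tau$ by $\tau\vee\rho_{x-\delta,x+\delta}$. The loss is $O(\delta^2)$, and we let $\delta\downarrow0$.

Outside $D$ we have $V>s-i$. For $i<s$ this follows from (3.14). For $i=s$, stopping at $\rho_{x-\delta,x+\delta}$ gains at least $\delta$ at a cost $O(\delta^2)$. Hence, if $J(\tau)$ is finite and $\mathsf P(\tau<\tau_*)>0$, the strong Markov property gives $J(\tau\vee\tau_*)>J(\tau)$. This proves (b).

**(6) *The value for separable costs.*** Let $c=c_2(s)-c_1(i)$. The assertions in (d) about the existence of roots, and their uniqueness, follow from (a) and the intermediate value theorem. We will compute $\partial_sV$ and integrate it from $s$ to $s(i)$.

We first differentiate $w(j,s)=W(j,f_*(j,s),s)=U^-(j,j,s)$ at a point where $f_*(j,s)<s$. By (3.12),

$$w(j,s)=\max_\tau\mathsf E_j\Big[j-I_\tau-\int_0^\tau\big(c_2(s)-c_1(I_t)\big)\,dt\Big].$$

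The maximum is attained at $\alpha_s=\inf\{t:X_t\ge f_*(I_t,s)\}$, which has finite mean because the cost is bounded away from zero. Comparing the maximisers for $s$ and a nearby $s'$ gives

$$-[c_2(s')-c_2(s)]\,\mathsf E_j\alpha_s\le w(j,s')-w(j,s)\le-[c_2(s')-c_2(s)]\,\mathsf E_j\alpha_{s'}.$$

The process $X-f_*(I,s)$ is negative before $\alpha_s$ and takes positive values immediately afterwards. By continuity of $f_*$, it follows that $\alpha_{s'}\to\alpha_s$ almost surely as $s'\to s$. These times are monotone in $s'$, so their means converge too. Therefore

$$\partial_sw(j,s)=-c_2'(s)\,\mathsf E_j\alpha_s. \tag{3.16}$$

Since $w=[c_2(s)-c_1(j)]\int_j^{f_*}[L(y)-L(j)]\,m(dy)$, the derivative $\partial_sf_*$ exists as well. Using (3.2) we obtain

$$\partial_sw=c_2'(s)\int_j^{f_*}[L(y)-L(j)]\,m(dy)+\frac{\partial_sf_*}{\partial_if_*}\Big[1+c_1'(j)\int_j^{f_*}[L(y)-L(j)]\,m(dy)\Big]. \tag{3.17}$$

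Now fix $(i,x,s)$ as in (d). For $v\in[s,s(i)]$, let $J_v$ and $\tau^v$ be the payoff and the optimal time for the starting point $(i,x,v)$, all defined under $\mathsf P_x$. Since $V\ge0$, we have $\mathsf E_x\tau^v\le2/[c_2(s)-c_1(i)]$. The functions $v'\mapsto J_{v'}(\tau^v)$ thus share a Lipschitz constant, and their upper envelope $V(i,x,\cdot)$ is Lipschitz.

Let $v\in(s,s(i))$ be a point where this envelope is differentiable. We have $\tau^v\ne\rho_v$, because $g_*<v$ at time $\rho_v$. Moreover, the maximum of $X$ exceeds $v$ at all times after $\rho_v$. By dominated convergence, $v'\mapsto J_{v'}(\tau^v)$ is differentiable at $v$. It touches the envelope from below there, so the two derivatives agree:

$$\partial_sV(i,x,v)=\mathsf P_x(\tau^v<\rho_v)-c_2'(v)\,\mathsf E_x(\tau^v\wedge\rho_v).$$

By (a), the root $j=i(v)$ exists and lies in $[i(s),i)$. No stopping occurs before $\rho_{j,v}$, since $f_*>g_*$ until then. If $X$ exits at $j$, then $f_*(I,v)\le g_*(I,v)$ from that moment on. The remaining time is then $\alpha_v$, and $X$ stays below $v$ throughout. With (3.16), this gives

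$$\partial_sV(i,x,v)=[1+\partial_sw(j,v)]\,\mathsf P_x(\rho_j<\rho_v)-c_2'(v)\,\mathsf E_x\rho_{j,v}.$$

As a function of $x\in[j,v]$, the right side solves $\mathbb L_Xh=c_2'(v)$ with $h(v)=0$ and $h(j)=1+\partial_sw(j,v)$. Hence it equals

$$\kappa\,[L(x)-L(v)]+c_2'(v)[H(x)-H(v)],\qquad\kappa=-\frac{1+\partial_sw(j,v)+c_2'(v)[H(v)-H(j)]}{L(v)-L(j)}. \tag{3.18}$$

Substituting (3.17) shows that $\kappa=\kappa_2(v)$. Finally, (c) gives

$$V(i,x,s(i))=s(i)-i+[c_2(s(i))-c_1(i)]\Big(H(x)+\int_0^{g_*(i,s(i))}[L(y)-L(x)]\,m(dy)\Big).$$

Subtracting the integral of (3.18) over $[s,s(i)]$ yields (3.7). Its mirror image is (3.6). $\square$

**Remark 1.** By (b), $\tau_*$ is finite whenever a finite optimal time exists. If $c$ does not depend on $x$, as in the detection problem, then $\mathsf E\tau_*<\infty$. Indeed, the expected total cost is at most $2$, and the cost rate is bounded away from zero after $\rho_{x-\delta,x+\delta}$.

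**Remark 2.** For separable costs, $V(i,i,i)=\lim_{s\downarrow i}V(i,i,s)$, so the formulae also determine the value when the initial range is zero. To see this, note that raising the initial maximum from $i$ to $s$ changes the payoff of a bounded $\tau$ by an amount between $-[c_2(s)-c_2(i)]\mathsf E\tau$ and $s-i$.

## 4. Examples

In [11], stopping times are finite and the surfaces are treated as solutions inside $(-1,1)$. The following examples satisfy all the hypotheses made there. They explain the two conventions in Theorem 1.

**Example 1.** *The optimal time can be infinite.* Take $\mu=0$, $\sigma(x)=1-x^2$ and $c=\sigma^2(x)/2$. Then $f_*$ depends only on $i$ and satisfies $f_*'=1/(f_*-i)$, while $g_*$ depends only on $s$. Start at $(i,i,s)$, with $i$ so close to $-1$ and $s$ so close to $1$ that $f_*(i)\le g_*(s)$. Then $\tau_*=\alpha$.

The function

$$h(j,x)=e^{-1-f_*(j)}\,\frac{f_*(j)-x}{f_*(j)-j}$$

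is affine in $x$, and $\partial_jh=0$ at $x=j$. So $h(I,X)$, stopped at $\alpha$, is a martingale with values in $[0,1]$. Its limit is $0$ if $\alpha<\infty$. If $\alpha=\infty$ its limit is $1$, as one sees along the times when $X=I$. Hence

$$\mathsf P(\tau_*=\infty)=e^{-1-f_*(i)}>0.$$

By (b), no finite stopping time is optimal.

**Example 2.** *A surface can reach the end of the state space.* Take $\sigma=1$, $\mu(x)=-2x/(1-x^2)$ and a constant cost $c$. Then $m'(y)=2(1-y^2)^2$, and both $m$ and $|L|\,dm$ are finite measures.

Suppose that $f_*(0,s)<1$ for some $s>0$, and put $w=W(\cdot,f_*,s)$. There is a constant $N$, independent of $c$, such that $w(0)\le Nc$ and, by (3.8), $w'\ge1-Nc$ on $[-\frac12,0]$. Since $w>0$, this is impossible for small $c$. Thus $f_*(0,s)=1$ for small $c$. By minimality, no solution of (3.2) then remains in $(i,1)$ for all $i<s$.
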